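\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{SubLemma}{SubLemma}[Lemma]
\newtheorem*{SubSubLemma}{SubSubLemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Rop}{Rop}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Har}{Har}

\begin{document}
\title{Vassiliev Invariants Take Little Rope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast each Vassiliev invariant of knots or links can grow
with ropelength, stick number and harmonic degree. For an invariant of type
exactly $m$ the exponents are $4m/3$, $2m$ and $2m$. The reason is that any
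link with $n$ crossings shares all its invariants of type $m$ with a link that
can be tied with $O(n^{3/4})$ rope, or built from $O(n^{1/2})$ sticks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix integers $k,m\ge1$, and consider oriented links in $\R^3$ with $k$ numbered
components. Call two of them \emph{$m$-equivalent} if they agree on all
Vassiliev invariants of type $m$ with values in any abelian group (see
\cite{BN1,CDM}). Besides the crossing number $\Cr(L)$, we use three spatial
measures of a link type $L$. The \emph{ropelength} $\Rop(L)$ is the infimal
length of a representative with an embedded normal tube of radius one. The
\emph{stick number} $\St(L)$ is the least number of edges of a polygonal
representative. The \emph{harmonic degree} $\Har(L)$ is the least degree of
trigonometric polynomials that parametrize the components of a representative
\cite{Tra}. They satisfy
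\begin{equation}\label{known}
\Cr=O(\Rop^{4/3}),\qquad \Cr=O(\St^2),\qquad \Cr=O(\Har^2).
\end{equation}
The first estimate is that of Buck and Simon \cite{BS}, whose argument applies
equally to links. The second holds because two segments cross at most once in
a generic projection, and the third follows from B\'ezout's theorem. Constants
implied by $O$, $\gtrsim$ and $\asymp$ depend only on $k$, $m$ and other data
declared to be fixed. We prove three theorems.

\begin{theorem}\label{growth}
Fix a real valued invariant $V$ which is of type $m$ but not of type $m-1$.
Then for large $x$,
\[
\max_{\Rop(L)\le x}|V(L)|\asymp x^{4m/3},\qquad
\max_{\St(L)\le x}|V(L)|\asymp\max_{\Har(L)\le x}|V(L)|\asymp x^{2m}.
\]
\end{theorem}

\begin{theorem}\label{classes}
Let $\mathcal C$ be any $m$-equivalence class, and let
$c=\max(1,\min_{\mathcal C}\Cr)$. Then
\[
\min_{\mathcal C}\Rop\asymp c^{3/4},\qquad
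\min_{\mathcal C}\St\asymp\min_{\mathcal C}\Har\asymp c^{1/2}.
\]
\end{theorem}

\begin{theorem}\label{compress}
Every link with at most $n$ crossings ($n\ge1$) is $m$-equivalent to a link
$L'$ for which $\Rop(L')=O(n^{3/4})$, $\St(L')=O(n^{1/2})$ and
$\Har(L')=O(n^{1/2})$.
\end{theorem}

The work is in Theorem~\ref{compress}. The other two are deduced from it in
Section~\ref{method}, where we also show that for knots the number $c$ can be
read off, up to a bounded factor, from the values of the invariants.

Bar-Natan \cite{BN2} proved that a knot invariant of type $m$ is $O(\Cr^m)$,
and remarked that this extends to links and tangles. With \eqref{known}, this
gives the upper bounds in Theorem~\ref{growth}. Komendarczyk and Michaelides
\cite{KM} obtained explicit ropelength bounds of this kind for Milnor
invariants and for coefficients of the Conway polynomial. The question is
whether anything is lost by passing through a planar diagram. Nothing is lost
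for the linking number or for the invariant of type two, as one sees on the
tightly packed Hopf cables and torus knots of \cite{CKS1,DE}. But torus knots
cannot decide the general case, since for large $m$ there are invariants of
type exactly $m$ that vanish on all of them. We know of no earlier answer for
arbitrary invariants.

\begin{remark}
It is shown in \cite{BBHS} that a spatial presentation of a knot gives savings
in the cost of computing Vassiliev invariants. By Theorem~\ref{growth} it gives
no savings in their size. This is also so if a link is measured by the volume
it occupies, as in \cite{BBHS}: at unit thickness, our links fit in a ball of
volume $O(n^{3/4})$.
\end{remark}

\begin{remark}
The constants are not uniform in $m$, and we do not estimate them. The theorems
concern the best link in an equivalence class, and give no upper bound for the
ropelength of a prescribed link.
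\end{remark}

\subsection{Credits}
SubLemma~\ref{poly} and the method of its proof are from \cite{BN2}. The use of
commutators of pure braids to change invariants of one type while preserving
those of lower type is due to Stanford \cite{Sta}. The groups of knots and
string links that appear below are those of Gusarov \cite{Gu} and Habiro
\cite{Ha}. Packing $A$ parallel strands in a tube of width $\sqrt A$ is the
device of \cite{CKS1,DE}. Our induction on the type follows the usual way of
estimating word length in nilpotent groups.

\section{The method}\label{method}

We work with string links, because they can be multiplied. Let $\mathcal S$ be
the monoid of string links with $k$ strands. Let $F_j\subset\Z\mathcal S$ be
the span of the singular string links with $j$ double points, each double point
standing for the positive crossing minus the negative one. The $F_j$ are
ideals, $F_iF_j\subset F_{i+j}$, and $T-1\in F_1$ for every $T\in\mathcal S$.
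The class of a singular string link in $F_j/F_{j+1}$ depends only on its chord
diagram, so this group is finitely generated. Put
\[ R=\Z\mathcal S/F_{m+1}. \]
String links that are equal in $R$ have $m$-equivalent closures.

Fix a basis $v_0=1,v_1,\dots,v_q$ of the real invariants of type $m$ of string
links, and integers $d_0=0$ and $d_1,\dots,d_q\in\{1,\dots,m\}$, such that for
each $j$ the $v_i$ with $d_i\le j$ span the invariants of type $j$. Define the
\emph{size} of $T\in\mathcal S$ by
\[ |T|=\max\bigl(1,|v_1(T)|^{1/d_1},\dots,|v_q(T)|^{1/d_q}\bigr). \]
All three theorems rest on the next statement.

\begin{Lemma}\label{main}
Let $T$ be a string link.
\begin{enumerate}
\item If $T$ has a diagram with at most $n$ crossings ($n\ge1$), then
$|T|=O(n)$.
\item There is a string link equal to $T$ in $R$ whose closure has ropelength
$O(|T|^{3/4})$, and stick number and harmonic degree $O(|T|^{1/2})$.
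\end{enumerate}
\end{Lemma}

To deduce Theorem~\ref{compress}, take a link diagram with at most $n$
crossings. Pull a short arc of each component to the outer region, passing
under the diagram along a path that meets each edge at most once. With
boundedly many further crossings, these $k$ arcs can be made parallel, equally
oriented and correctly ordered. The link is now the closure of a string link
with $O(n)$ crossings, and the two parts of the Lemma apply in turn.

Theorem~\ref{classes} follows from Theorem~\ref{compress} and \eqref{known}.

In Theorem~\ref{growth}, the value of $V$ on the closure of $T$ is a linear
combination of the $v_i(T)$, hence $O(|T|^m)$. So part (1) and \eqref{known}
give the upper bounds. For the lower bounds we use twist sequences
\cite{De,Tp}. Choose a singular link with $m$ double points on which $V$ takes
a value $w\ne0$. Replace each double point by $2t_i-1$ half twists of two
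parallel strands, and call the result $L(t_1,\dots,t_m)$. The mixed difference
of $V(L(t_1,\dots,t_m))$ with step $1$ in each variable is a value of $V$ on a
singular link with the original chord diagram, so it equals $w$. Summing over a
cube of side $t$,
\[
\sum_{\epsilon\in\{0,1\}^m}(-1)^{m-\sum\epsilon_i}
V\bigl(L(\epsilon_1t,\dots,\epsilon_mt)\bigr)=t^mw.
\]
Thus some link with $O(t)$ crossings has $|V|\ge2^{-m}|w|t^m$. Apply
Theorem~\ref{compress} to it, with $t$ a small multiple of $x^{4/3}$ or of
$x^2$. \qed

\begin{remark}
Knots are the same as string links with one strand. If $\mathcal C$ is the
class of a knot $K$, then $|K|=O(c)$ by part (1), while $c=O(|K|)$ by part (2)
and \eqref{known}. Hence the least crossing number, ropelength and stick number
in $\mathcal C$ have the orders $|K|$, $|K|^{3/4}$ and $|K|^{1/2}$.
\end{remark}

\section{Proof of Lemma~\ref{main}}

\subsection{Reduction to four SubLemmas}
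We need one geometric notion and two algebraic ones. Let $D\subset\R^2$ be the
closed unit disc and let $S^1=\R/\Z$. Fix a smooth function $\chi$ on $[-1,1]$
which is $0$ on $[-1,-\frac12]$, is $1$ on $[\frac12,1]$, and increases
strictly in between.

\begin{definition}
A \emph{spool} on a smooth link or string link $T$ is a smooth embedding
$\phi$ of $D\times S^1$ in the ambient space, such that $\phi^{-1}(T)$ is the
diameter $\{(x,0,0):|x|\le1\}$. To \emph{wind} the spool $a$ times ($a\in\Z$)
is to replace this arc of $T$ by the spiral
\[ x\mapsto\phi(x,0,a\chi(x)). \]
A \emph{spiral family} is a link or string link with finitely many disjoint
spools. Its \emph{members of height $A$} are obtained by winding each spool
some number $a$ of times, with $|a|\le A$.
\end{definition}

The spiral lies on the annulus $\phi([-1,1]\times\{0\}\times S^1)$. Conversely,
an embedded annulus that meets $T$ in just one spanning arc can be thickened to
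a spool, so we also speak of winding such an annulus.

\begin{definition}
Every string link is a unit of $R$, as it differs from $1$ by a nilpotent
element. Let $\Gamma$ be the group that these units generate, and let
$\Gamma_j=\Gamma\cap(1+F_j)$. Thus $\Gamma_1=\Gamma$ and
$\Gamma_{m+1}=\{1\}$. For $1\le j\le m$, the \emph{symbol}
\[ \sigma_j:\Gamma_j\to F_j/F_{j+1},\qquad g\mapsto g-1, \]
is a homomorphism with kernel $\Gamma_{j+1}$.
\end{definition}

\begin{definition}
Mark distinct interior points $y_0,\dots,y_j$ on the $k$ strands. For a
permutation $\pi$ of $\{1,\dots,j\}$, let $t_{\pi(1)}\cdots t_{\pi(j)}$ be the
chord diagram whose $i$th chord joins $y_i$ to a point near $y_0$, the ends
near $y_0$ occurring in the order $\pi(1),\dots,\pi(j)$. The element
\[ \tau=[t_1,[t_2,\dots,[t_{j-1},t_j]\dots]]\in F_j/F_{j+1} \]
is called a \emph{comb} of degree $j$. (For $j=1$ it is $t_1$.) There are
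finitely many combs of each degree.
\end{definition}

\begin{SubLemma}\label{poly}
A fixed real invariant of type $j$ is $O(n^j)$ on string links with at most
$n$ crossings ($n\ge1$).
\end{SubLemma}

\begin{SubLemma}\label{geom}
In a fixed spiral family, the members of height $A\ge1$ have polygonal models
with $O(A)$ edges, and hence diagrams with $O(A^2)$ crossings. In a family of
links they have ropelength $O(A^{3/2})$ and harmonic degree $O(A)$.
\end{SubLemma}

\begin{SubLemma}\label{span}
Every element of $\sigma_j(\Gamma_j)$ has a positive multiple which is an
integer combination of combs.
\end{SubLemma}

\begin{SubLemma}\label{gadget}
For each comb $\tau$ of degree $j\le m$ there is a spiral family of string
links with the following property. Given integers $a_1,\dots,a_j$ and positive
integers $b_1,\dots,b_j$, all of absolute value at most $A$, some member of
height $A$ lies in $\Gamma_j$ and has symbol $a_1b_1\cdots a_jb_j\,\tau$.
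\end{SubLemma}

\begin{remark}
What matters in SubLemma~\ref{gadget} is that there are $2j$ factors, two for
each chord, while the number of spools does not depend on these factors.
\end{remark}

Part (1) of Lemma~\ref{main} is SubLemma~\ref{poly}. For part (2) we first
check the known fact that every element of $\Gamma$ is represented by a string
link. It suffices to invert a string link $S\in\Gamma_j$, and we do so by
downward induction on $j$, the case $j=m+1$ being trivial. By
SubLemmas~\ref{span} and~\ref{gadget} there are $e\ge1$ and a string link $H$
with $S^eH\in\Gamma_{j+1}$. This product has a string link $U$ as its inverse,
and then $S^{-1}=S^{e-1}HU$.

The group $\sigma_j(\Gamma_j)$ is finitely generated. By the same two
SubLemmas, the combs generate a subgroup of finite index in it. Fix a finite
set $\mathcal E_j$ of string links in $\Gamma_j$ whose symbols represent all
the cosets.

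Now let $N=|T|$ and $A=\lceil\sqrt N\rceil+1$. For $z\in R$ put
\[ \|z\|=\sum_{i=0}^q|v_i(z)|N^{-d_i}. \]
In the basis of $R\otimes\R$ dual to the $v_i$, the elements with $d_i\ge j$
span the image of $F_j$. Since $F_iF_j\subset F_{i+j}$ and $N\ge1$, it follows
that
\begin{equation}\label{submult}
\|zz'\|=O(\|z\|\,\|z'\|),
\end{equation}
with a constant independent of $N$. By the definition of size, $\|T\|=O(1)$.

We construct string links $P_0=1,P_1,\dots,P_m$ with
$P_j^{-1}T\in\Gamma_{j+1}$. Each will be a member of height $O(A)$ of a spiral
family taken from a finite list, and the list will not depend on $T$.

Suppose that $P_{j-1}$ is given. It has a diagram with $O(N)$ crossings by
SubLemma~\ref{geom}, so $\|P_{j-1}\|=O(1)$ by SubLemma~\ref{poly}. Since
$P_{j-1}^{-1}=\sum_{l=0}^m(1-P_{j-1})^l$, estimate \eqref{submult} gives
$\|P_{j-1}^{-1}T\|=O(1)$. The $v_i$ with $d_i=j$ are coordinates on
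$(F_j/F_{j+1})\otimes\R$, so
\[ \lambda=\sigma_j(P_{j-1}^{-1}T) \]
has coordinates $O(N^j)$. Choose $S\in\mathcal E_j$ for which
$\lambda-\sigma_j(S)$ is an integer combination of combs. In a finitely
generated abelian group $G$, word length is at most a constant times one plus
the norm in $G\otimes\R$. Therefore
\[
\lambda=\sigma_j(S)+\sum_\tau M_\tau\tau,\qquad M_\tau\in\Z,\quad
M_\tau=O(N^j)=O(A^{2j}).
\]
Expand each coefficient in base $A$, allowing an oversized leading digit:
\[ M_\tau=\sum_{l=0}^{2j-1}c_{\tau,l}A^l,\qquad c_{\tau,l}=O(A). \]
After padding with ones, $c_{\tau,l}A^l$ is a product of $2j$ integers of size
$O(A)$, all of them positive except perhaps the first. So SubLemma~\ref{gadget}
realizes $c_{\tau,l}A^l\tau$ as the symbol of a member $H_{\tau,l}$ of height
$O(A)$ of the family for $\tau$. Put
\[ P_j=P_{j-1}\,S\prod_{\tau,l}H_{\tau,l}, \]
with the factors in a fixed order. Then $\sigma_j(P_j^{-1}T)=0$. A product of
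spiral families is a spiral family, and the one to which $P_j$ belongs is
determined by that of $P_{j-1}$ and the choice of $S$. This completes the
inductive step.

At the end $P_m=T$ in $R$. The closure of $P_m$ is a member of height
$O(\sqrt N)$ of one of finitely many spiral families of links, so
SubLemma~\ref{geom} gives part (2). \qed

\subsection{Proofs of the four SubLemmas}

\begin{proof}[Proof of SubLemma~\ref{poly}]
For one strand this is \cite[Theorem 2]{BN2}. We adapt its proof to $k$
strands. Let $V$ be the invariant. We claim that $V=O(n^{j-l})$ on diagrams
with $l$ double points and at most $n$ crossings. For $l>j$ the value is zero,
so assume the claim for $l+1$.

Move the double points, one after another, to the left side of the diagram.
Each one travels under everything else, trailing its four strands, along a path
that meets each edge of the current diagram at most once. The new diagram has
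$O(n)$ crossings. Cut off a narrow strip that holds only the double points,
each with four short ends. What is left is an ordinary tangle of $k+2l$ arcs.

Number these arcs and traverse them in order. By $O(n)$ crossing changes we can
arrange that each crossing is first met as an overcrossing. A tangle with this
property is determined up to isotopy by its numbered endpoints, so we arrive at
one of finitely many singular string links. Each crossing change alters $V$ by
its value on a diagram with $l+1$ double points and $O(n)$ crossings, up to
sign. Summing these contributions proves the claim.
\end{proof}

The ropelength estimate in SubLemma~\ref{geom} uses a criterion for thickness.
Write $\rho(u,u')$ for the distance along a link, with $\rho=\infty$ for points
on different components.

\begin{SubSubLemma}
Let $\delta>0$. Suppose that a smooth link has curvature $O(1/\delta)$, and
that
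\begin{equation}\label{chord}
|u-u'|\gtrsim\min\bigl(\delta,\rho(u,u')\bigr)
\end{equation}
for all its points $u,u'$. Then it has an embedded normal tube of radius
$\gtrsim\delta$.
\end{SubSubLemma}

\begin{proof}
The supremum of the radii of such tubes is the smaller of two numbers: the
least radius of curvature, and half the length of a shortest chord that is
normal to the link at both ends \cite{LSDR,CKS2}. Along any arc of the link
joining the ends of such a chord, the tangent turns by at least $\pi/2$. Hence
$\rho\gtrsim\delta$ for these ends, and \eqref{chord} applies.
\end{proof}

\begin{proof}[Proof of SubLemma~\ref{geom}]
We may assume that $A$ is large.

\emph{Sticks.} After an ambient isotopy the unwound link is polygonal, and each
annulus is embedded linearly on the triangles of a fixed triangulation of the
flat cylinder $[-1,1]\times S^1$. Replace the spiral by the geodesic of this
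cylinder with the same ends and winding number. It has length $O(A)$, so the
triangulation divides it into $O(A)$ segments.

\emph{Rope.} Let $\delta=A^{-1/2}$. Choose a smooth embedded arc
$\gamma:[0,\ell]\to D$ of unit speed, which agrees with the horizontal diameter
outside $\frac12D$ and satisfies
\[
\ell\asymp1/\delta,\qquad |\gamma''|=O(1/\delta),\qquad
|\gamma(s)-\gamma(s')|\gtrsim\min(\delta,|s-s'|).
\]
A serpentine will do: fill a fixed square inside $\frac12D$ with parallel
segments at spacing $\asymp\delta$, and join consecutive ones by smooth turns.
For a spool $\phi$ wound $a$ times, replace the spiral by the image under
$\phi$ of
\[ s\mapsto(\gamma(s),\theta(s)),\qquad \theta(s)=a\chi(2s/\ell-1). \]
The link type does not change. Indeed, an isotopy of $D$ relative to its
boundary takes $\gamma$ to the diameter, and graphs over the diameter with the
same ends and winding number are isotopic. The new arc differs from the unwound
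one only in $\frac12D\times S^1$.

We estimate in the flat metric of $D\times S^1$. The length is at most
$\ell+|a|=O(A)$. We have $|\theta'|=O(A/\ell)=O(1/\delta)$ and
$|\theta''|=O(A/\ell^2)=O(1)$. The speed is at least $1$, so the curvature is
$O(1/\delta)$.

To check \eqref{chord}, fix $\varepsilon\in(0,1)$ with
$\varepsilon\delta|\theta'|\le\frac12$ everywhere. If
$|s-s'|\ge\varepsilon\delta$, the two points are $\gtrsim\delta$ apart already
in $D$. Otherwise $|\theta(s)-\theta(s')|\le\frac12$, and their distance is
\[ \gtrsim|s-s'|+|\theta(s)-\theta(s')|. \]
Since $\theta$ is monotone, this sum is at least the length of the arc between
them.

The fixed embedding $\phi$ changes these estimates only by constants. Two
points of the link that are closer than a small fixed constant lie either in a
common spool or on a short arc of the unwound link that has not been altered.
So the SubSubLemma applies to the whole link, and the ropelength is
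$O(A/\delta)=O(A^{3/2})$.

\emph{Harmonics.} First we arrange that each $\phi(z,\theta)$ is a
trigonometric polynomial in $\theta$. Let $\psi$ be a Fej\'er mean of $\phi$ in
$\theta$, and put
\[ \tilde\phi(z,\theta)=\psi(z,\theta)-\psi(z,0)+\phi(z,0). \]
If the order of the mean is high enough, all convex combinations of $\phi$ and
$\tilde\phi$ are embeddings and send $\frac34D\times S^1$ into the interior of
the original spool. They agree with $\phi$ at $\theta=0$, and winding takes
place only where $|x|\le\frac12$. So using $\tilde\phi$ on
$\frac34D\times S^1$ in place of $\phi$ changes no member of the family. This
choice does not depend on $A$.

Parametrize each component of the unwound link by $s\in S^1$. This induces a
parametrization $K$ of each member. Within a spool the coordinate $x$ is a
Lipschitz function of position, and it determines $s$. Hence
$|K(s)-K(s')|\gtrsim\operatorname{dist}(s,s')$ on each component, and distinct
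components are $\gtrsim1$ apart, whatever the winding numbers. Consequently
there is a fixed $\eta>0$ such that any map within $\eta$ of $K$ in the $C^1$
norm is joined to $K$ by a linear isotopy.

Each coordinate of $K$ is a sum of boundedly many terms $f(s)e^{2\pi i a h(s)}$.
Here $f$ and the circle valued function $h$ are smooth and come from a fixed
finite list, and $a$ is an integer with $|a|\le A$. The Fourier coefficient of
such a term at frequency $\nu$ is
\[ \int_{S^1} f(s)e^{2\pi i(ah(s)-\nu s)}\,ds. \]
If $|\nu|\ge CA$ with $C$ large, then $|ah'-\nu|\ge|\nu|/2$, and all higher
derivatives of the phase are $O(|\nu|)$. Three integrations by parts bound the
coefficient by $O(|\nu|^{-3})$. Discarding these frequencies therefore changes
$K$ by $O(1/(CA))$ in the $C^1$ norm. For a large fixed $C$ this is less than
$\eta$.
\end{proof}

\begin{proof}[Proof of SubLemma~\ref{span}]
We use the following standard facts \cite{BN1,BN3,CDM,HM}. Let $\mathcal A$ be
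the graded Hopf algebra over $\Q$ of chord diagrams on $k$ strands, modulo the
4T and framing independence relations. Its primitive elements are spanned by
the Jacobi diagrams whose uni-trivalent graph is connected. The Kontsevich
integral $Z$ of string links is multiplicative and takes group-like values. It
induces an isomorphism $(F_j/F_{j+1})\otimes\Q\cong\mathcal A_j$, which sends a
singular string link to its chord diagram.

For $g\in\Gamma_j$, the element $Z(g)$ is group-like up to degree $m$, and it
equals $1+\sigma_j(g)$ up to degree $j$. So $\sigma_j(g)$ is primitive in
$\mathcal A_j$. It remains to express a connected diagram through combs.

If the diagram has a cycle, take a shortest path from a leg to that cycle.
While the path has more than one edge, IHX on its last edge gives diagrams in
which it is shorter. Once a leg is attached directly to a cycle, STU at that
leg gives connected diagrams with one loop fewer. So trees suffice. A tree of
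degree $j$, rooted at one of its legs, is a Lie monomial in the other $j$ legs.
By AS and IHX it is a combination of monomials of the form
$[\,\cdot\,,[\,\cdot\,,\dots]]$. Repeated use of STU at the root turns each of
these into a comb, up to sign.
\end{proof}

\begin{proof}[Proof of SubLemma~\ref{gadget}]
Start from the trivial string link, with the marked points $y_0,\dots,y_j$ of
$\tau$. We attach two kinds of annuli.

For $i\ge1$ choose a small solid cylinder $W_i$ around $y_i$. It should meet
the string link in a single segment, parallel to the axis of $W_i$ and distinct
from it. Let $B_i$ be the annulus inside $W_i$ swept out by rotating a middle
part of this segment about the axis. Winding $B_i$ produces a helix, which can
be straightened within $W_i$.

Next choose a small box $Q=\Delta\times[0,1]$ around $y_0$, where $\Delta$ is a
disc. It should meet the string link in an upward segment $\{p\}\times[0,1]$.
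Stretch the $W_i$ by an ambient isotopy that fixes the string link, so as to
carry a piece of each $B_i$ through $Q$. We arrange that
\[ B_i\cap Q=E_i\times[0,1], \]
where the $E_i$ are disjoint intervals in the interior of
$\Delta\setminus\{p\}$, and that the circles of $B_i$ run upward through $Q$.

Let $\alpha_i\subset\Delta$ be a smooth counterclockwise simple closed curve
through $p$ which avoids all the intervals and surrounds only $E_i$. Write the
iterated group commutator
\[ w(u_1,\dots,u_j)=(u_1,(u_2,\dots,(u_{j-1},u_j)\dots)) \]
as a word $u_{i_1}^{\epsilon_1}\cdots u_{i_r}^{\epsilon_r}$ with
$\epsilon_l=\pm1$. (For $j=1$ it is $u_1$.) Choose successive disjoint closed
intervals $J_1,\dots,J_r\subset(0,1)$. The annuli $\alpha_{i_l}\times J_l$ and
$B_i$ are pairwise disjoint, and each meets the string link in one spanning
arc. They define the spiral family.

Wind $B_i$ exactly $b_i$ times. The string link is still trivial, because each
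helix can be straightened within the stretched $W_i$. It now crosses $Q$ in the
strand over $p$ and in $b_i$ upward strands over each $E_i$, which we may take
to be vertical. For a pure braid $\beta$ on these $1+\sum b_i$ strands, let
$\iota(\beta)$ be the string link obtained by inserting $\beta$ in $Q$. Thus
$\iota(1)=1$.

Now wind $\alpha_{i_l}\times J_l$ exactly $\epsilon_la_{i_l}$ times, for each
$l$. The resulting member has height $A$, and it is $\iota(\beta)$ for
\[ \beta=w(U_1^{a_1},\dots,U_j^{a_j}), \]
where $U_i$ is the pure braid in which $p$ travels once along $\alpha_i$.

Let $I$ be the augmentation ideal of the integral group ring of this pure braid
group. Let $X_{i,s}$ be a standard generator that links the strand over $p$
with the $s$th strand over $E_i$. For any standard generator $X$, the element
$X-1$ is a braid with one double point. These elements generate $I$, so the
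linear extension of $\iota$ sends $I^l$ into $F_l$. Since $I/I^2$ is the
abelianization, which is detected by linking numbers,
\[ U_i^{a_i}-1\equiv a_i\sum_{s=1}^{b_i}(X_{i,s}-1)\pmod{I^2}. \]
If $g-1\in I$ and $h-1\in I^l$, then
\[ (g,h)-1=[g-1,h-1]\,g^{-1}h^{-1}\equiv[g-1,h-1]\pmod{I^{l+2}}. \]
Applying this repeatedly, we find that modulo $I^{j+1}$,
\[
\beta-1\equiv a_1\cdots a_j\sum_{s_1,\dots,s_j}
\bigl[X_{1,s_1}-1,[X_{2,s_2}-1,\dots,[X_{j-1,s_{j-1}}-1,X_{j,s_j}-1]\dots]\bigr].
\]
In particular $\iota(\beta)\in\Gamma_j$.

Expand one of these brackets and apply $\iota$. Each monomial becomes a
singular string link with $j$ double points. Its $i$th chord joins the strand
over $p$ to the $i$th helix, and no other chord ends on that helix. So its
chord diagram does not depend on $s_1,\dots,s_j$, and is the corresponding
monomial in $t_1,\dots,t_j$. Each of the $b_1\cdots b_j$ brackets therefore
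contributes $\tau$, and
\[ \sigma_j(\iota(\beta))=a_1b_1\cdots a_jb_j\,\tau. \qedhere \]
\end{proof}

\end{document}
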